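\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\td}{\tilde{d}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{On the Conjugacy of Induced Maps\\ on the Space of Probability Measures}
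\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every homeomorphism with the specification property, on a
compact metric space with at least two points, induces on the space of
probability measures a map which is topologically conjugate to the full
shift whose alphabet is the Hilbert cube. More precisely, an induced
homeomorphism is conjugate to this shift if and only if it has the shadowing
property, and we characterize the homeomorphisms for which this happens.
The proof goes through a dynamical version of Keller's theorem on compact
convex sets.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $(M,d)$ be a compact metric space, normalized so that $\diam M \leq 1$.
The symbols $\cC(M)$, $\cH(M)$ and $\cM(M)$ stand for the sets of continuous
self-maps, homeomorphisms and Borel probability measures of $M$. We metrize
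the weak topology of $\cM(M)$ by the Kantorovich metric
$$
d_W(\mu,\nu):= \sup\Big\{ \int u\,d\mu - \int u\,d\nu \ : \
  u : M \to [0,1] \text{ is $1$-Lipschitz} \Big\}.
$$
Each $f \in \cC(M)$ acts on measures through the {\em induced map}
$$
\wt{f} : \cM(M) \to \cM(M), \qquad \wt{f}(\mu):= \mu \circ f^{-1}.
$$
Let $Q:= [0,1]^\N$ be the Hilbert cube. By a theorem of Keller \cite{Kel},
every infinite-dimensional metrizable compact convex subset of a locally
convex space is homeomorphic to $Q$. So, when $M$ is infinite, every
$h \in \cH(M)$ gives rise to a homeomorphism $\wt{h}$ of one fixed space, and
one may ask which homeomorphism it is. Our model will be the full shift with
alphabet $Q$,
$$
\sigma : Q^\Z \to Q^\Z, \qquad \sigma((x_n)_{n \in \Z}):= (x_{n+1})_{n \in \Z}.
$$

Since the papers of Bauer and Sigmund \cite{BS} and Sigmund \cite{Sig},
induced maps have been examined one dynamical property at a time. Weak
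mixing, mixing and specification pass from $f$ to $\wt{f}$, and positive
entropy becomes infinite entropy \cite{BS}. Glasner and Weiss \cite{GW}
showed that zero entropy is preserved, and uniformly positive entropy was
treated in \cite{BDV}. Burguet and Shi \cite{BuSh} proved that $\wt{f}$ has
infinite mean dimension whenever $f$ has positive entropy; for a full shift
$f$, they embedded shifts over cubes of large dimension into powers of
$\wt{f}$. Bernardes and Vermersch \cite{BV} proved that $\wt{h}$ is chain
mixing for every $h \in \cH(M)$, and deduced that $\wt{h}$ does not have the
shadowing property when $h$ is not transitive, in particular for the generic
homeomorphism of the Cantor space. Shao, Zhu and Chen \cite{SZC} observed
that an induced map with shadowing has specification.

\smallskip
In this paper we determine $\wt{h}$ up to topological conjugacy for the
standard classes of mixing systems, and we decide exactly when $\wt{h}$ has
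shadowing. The two problems have the same answer. We shall see in
Theorem~\ref{Main} that, for every homeomorphism $h$ of a compact metric
space with at least two points, these conditions are equivalent:
\begin{description}
\item {(i)} $\wt{h}$ has the shadowing property;
\item {(ii)} $\wt{h}$ is topologically conjugate to the shift $\sigma$
      on $Q^\Z$;
\item {(iii)} $\wt{h}$ has the specification property;
\item {(iv)} $h$ has specification in probability.
\end{description}
Condition (iv) is a weakening of specification in which the tracing point is
allowed to be random. Consequently, all of the following induce one and the
same dynamical system:
\begin{itemize}
\item the infinite mixing shifts of finite type and mixing sofic shifts;
\item the mixing Anosov diffeomorphisms and the ergodic automorphisms of tori;
\item the generic volume-preserving homeomorphism of a closed connected
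      manifold of dimension at least two;
\item certain minimal subshifts.
\end{itemize}
In contrast, the subshifts with specification themselves cannot be classified
by concrete invariants \cite{DKPS}. The conjugacies that we obtain are far
from affine: an affine conjugacy between induced maps preserves the unit
masses, and so it comes from a conjugacy between the original maps.

\smallskip
The main tool is a dynamical form of Keller's theorem
(Theorem~\ref{Keller}): an affine homeomorphism of a metrizable compact convex
set is conjugate to $\sigma$ if and only if it has shadowing and every
equivariant map into it can be approximated by equivariant embeddings. This
rests on an approximation theorem (Theorem~\ref{Recognition}) modelled on the
work of Edwards and Toru\'nczyk on cell-like images of $Q$ \cite{Edw,Tor};
see \cite{DLM} for a short account. From that work we take the strategy of
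making a map one-to-one over a Z-set and then shrinking its fibers along
nested neighborhoods of this set. The classical constructions use cut-off
functions, whereas $Q^\Z$ has no nonconstant invariant continuous function.
Lemmas~\ref{Push} and~\ref{Squeeze} provide equivariant substitutes for them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

A {\em system} is a nonempty compact metric space together with a
homeomorphism. We write $d$ for the metric and $T$ for the homeomorphism of
any system, and $\td$ for the uniform distance between maps. A space of the
form $A^\Z$ always carries the shift. A subset $A$ of a system is
{\em invariant} if $T(A) = A$. A {\em morphism} is a continuous map between
systems that commutes with $T$. A bijective morphism is a {\em conjugacy}, and
a conjugacy of a system with itself is an {\em automorphism}. A property is
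{\em generic} in a complete metric space if it holds on a dense $G_\delta$
set.

\smallskip
A {\em $\delta$-pseudotrajectory} is a sequence $(x^n)_{n \in \Z}$ with
$d(Tx^n,x^{n+1}) \leq \delta$ for all $n$. It is {\em $\eps$-shadowed} by $x$
if $d(T^nx,x^n) < \eps$ for all $n$. The {\em shadowing property} asks that,
for each $\eps > 0$ and some $\delta > 0$, all $\delta$-pseudotrajectories be
$\eps$-shadowed. We call a system $X$ {\em strongly universal} if every
morphism from any system into $X$ is a uniform limit of injective morphisms.
Both properties are invariant under conjugacy.

\smallskip
Put $I:= [0,1]$ and $\bQ:= Q^\Z$. The points of $\bQ$ are arrays
$x = (x_{n,k})_{n \in \Z, k \in \N}$. On $Q$ and $\bQ$ we use the metrics
$$
\max_{k} 2^{-k}|x_k - y_k| \qquad \text{and} \qquad
\max_{n,k} 2^{-|n|-k}|x_{n,k} - y_{n,k}|,
$$
and $|\cdot|$ is the maximum norm on $\R^m$. The morphisms $Y \to \bQ$ are
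precisely the maps $y \mapsto (\varphi(T^ny))_{n \in \Z}$ with
$\varphi : Y \to Q$ continuous. We need three elementary facts.
\begin{description}
\item {(Q1)} A morphism into $\bQ$ defined on a closed invariant subset of a
system extends to the whole system. (Apply Tietze's theorem to $\varphi$.)
\item {(Q2)} $\bQ$ is strongly universal. (Keep the first $m$ coordinates of
$\varphi$ and replace the others by an embedding of $Y$ into $Q$.)
\item {(Q3)} For every $\eps > 0$ there is $\delta > 0$ such that each
$\delta$-pseudotrajectory $(x^n)$ in $\bQ$ is $\eps$-shadowed by the point
$(x^n_0)_{n \in \Z}$. (For bounded $j$ and small $\delta$, the letter
$x^{n+j}_0$ is close to $x^n_j$.)
\end{description}

A {\em convex system} is a metrizable compact convex subset $K$ of a locally
convex space together with an affine homeomorphism. We always give it a
metric $d \leq 1$ such that
$$
d\Big(\sum_i a_ix_i,\sum_i a_iy_i\Big) \leq \sum_i a_i\,d(x_i,y_i)
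$$
for convex combinations. One such metric is $\sum_k 2^{-k}|u_k(x) - u_k(y)|$,
where the $u_k : K \to I$ are continuous, affine and separate points. The
metric of $\bQ$ and the metric $d_W$ are also of this kind. The following fact
will be used twice.
\begin{description}
\item {(K)} Given $N \in \N$ and $\eps > 0$, there are a simplex
$\Delta \subset \R^m$ of dimension $m \geq 1$, an affine map
$\alpha : \Delta \to K$ and a continuous map $\beta : K \to \Delta$ such that
$d(T^j\alpha\beta(x),T^jx) < \eps$ for all $x \in K$ and $0 \leq j < N$.
\end{description}
Indeed, take a sufficiently fine finite open cover of $K$, let $\beta$ be a
subordinate partition of unity, and let $\alpha$ send each vertex to a point
of the corresponding open set.

\smallskip
We write $\pi_x$ for the unit mass at $x \in M$. Note that
$d_W(\mu,\pi_x) = \int d(z,x)\,d\mu(z)$.

\smallskip
A closed set $Z \subset Q$ is a {\em Z-set} if the identity of $Q$ is a uniform
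limit of continuous maps into $Q \setminus Z$. We use two classical results:
the controlled homeomorphism extension theorem (see \cite{Cha} or
\cite[Chapter 6]{vM}) and Hoeffding's inequality \cite{Hoe}.

\medskip
\noindent {\bf Theorem A.} {\it For every $\theta > 0$ there is $\delta > 0$
such that each homeomorphism between Z-sets of $Q$ that moves points less than
$\delta$ extends to a homeomorphism of $Q$ that moves points less than
$\theta$.}

\medskip
\noindent {\bf Theorem B.} {\it The average of $m$ independent random
variables with values in $I$ differs from its expectation by at least $t > 0$
with probability at most $2e^{-2mt^2}$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lifting and conjugacy}

We say that a morphism $f : L \to X$ has the {\em lifting property} if the
following holds for every system $B$, every closed invariant set $A \subset B$
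(possibly empty) and every $\eps > 0$: whenever $a : A \to L$ and $b : B \to X$
are morphisms with $\td(fa,b|_A) < \eps$, the map $a$ extends to a morphism
$c : B \to L$ with $\td(fc,b) < \eps$.

\begin{lemma}\label{Affine}
Let $L$ and $K$ be convex systems, with $L$ conjugate to $\bQ$. Then every
surjective affine morphism $\Pi : L \to K$ has the lifting property.
In particular, the identity of $\bQ$ has the lifting property.
\end{lemma}

\begin{proof}
Let $A,B,a,b,\eps$ be as above, and choose $0 < \eps' < \eps$ with
$\td(\Pi a,b|_A) < \eps'$. By (Q1), $a$ extends to a morphism
$\bar{a} : B \to L$. The open set
$U:= \{y \in B : d(\Pi\bar{a}(y),b(y)) < \eps'\}$ contains $A$.

Fix $N \in \N$. Take $\alpha,\beta$ as in (K) for $N$ and $\eps'$, and an
affine map $\alpha' : \Delta \to L$ with $\Pi\alpha' = \alpha$. Let
$\lambda : B \to I$ be continuous, equal to $1$ on $A$ and to $0$ outside
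$\bigcap_{j=0}^{N-1} T^{-j}(U)$. Define
$$
g:= \lambda\,\bar{a} + (1-\lambda)\,\alpha'\beta b
\qquad \text{and} \qquad
c_N:= \frac{1}{N}\sum_{j=0}^{N-1} T^j g T^{-j}.
$$
Then $\td(\Pi T^jg,bT^j) < \eps'$ for $0 \leq j < N$. Therefore
$$
c_N|_A = a, \qquad \td(\Pi c_N,b) < \eps', \qquad \td(Tc_N,c_NT) \leq 1/N,
$$
the last inequality because the two averages share $N-1$ terms. Now identify
$L$ with $\bQ$ by a fixed conjugacy, and put
$c(y):= (c_N(T^ny)_0)_{n \in \Z}$. This is a morphism that extends $a$.
By (Q3), $\td(c,c_N) \to 0$ as $N \to \infty$, so $\td(\Pi c,b) < \eps$ for
large $N$.
\end{proof}

The next lemma is an approximate equivariant form of Z-set unknotting. As in
Klee's trick \cite{Kle}, we first store a copy of each point in remote
coordinates, and then use this copy as a parameter.

\begin{lemma}\label{Push}
Let $f : \bQ \to X$ have the lifting property, let $Z \subset Q$ be a Z-set and
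let $g : Z^\Z \to \bQ$ be a morphism with $\td(fg,f|_{Z^\Z}) < \eps$. For every
$\eta > 0$ there is an automorphism $\phi$ of $\bQ$ such that
$$
\td(f\phi,f) < 2\eps \qquad \text{and} \qquad \td(\phi|_{Z^\Z},g) < \eta.
$$
\end{lemma}

\begin{proof}
Apply the lifting property to $B = \bQ \times I$, with the trivial action on
$I$. We get a morphism $F : \bQ \times I \to \bQ$ and $\eps' < \eps$ such that
$$
F(y,0) = y, \qquad F(z,1) = g(z), \qquad d(fF(y,t),f(y)) \leq \eps'
$$
for $y \in \bQ$, $z \in Z^\Z$ and $t \in I$. Put $\rho:= (\eps - \eps')/2$, and
choose $0 < \theta < \min\{\eta,1/2\}$ such that $d(x,x') < \theta$ implies
$d(f(x),f(x')) < \rho$. Let $\delta \leq \theta$ be given by Theorem~A, and fix
$m \in \N$ and $\gamma > 0$ with $2^{-m} < \delta$ and $2\gamma < \delta$.

Define $q : Q \to I^m$ by letting $q(x)_k$ be the point of
$[2\gamma,1-2\gamma]$ nearest to $x_k$. Splitting off the first $m$
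coordinates, write $Q = I^m \times Q$ and $\bQ = P \times \bQ$, where
$P:= (I^m)^\Z$. The embedding $z \mapsto (q(z),z)$ of $Z$ into the Z-set
$I^m \times Z$ moves points less than $\delta$. Extend it by Theorem~A and
apply the extension to each letter. We obtain an automorphism $U$ of $\bQ$ with
$\td(U,\id) < \theta$.

For $N \in \N$ and $0 \leq i \leq N$, define a morphism $G_i : \bQ \to P$ by
$$
G_i(y)_n:= q(F(y,i/N)_n) = q(F(T^ny,i/N)_0).
$$
By uniform continuity, we may fix $N$ so that
$|G_{i+1}(y)_n - G_i(y)_n| \leq \gamma/2$ for all $i,y,n$. Our choice of $m$
and $\gamma$ gives
\begin{equation}\label{near}
|p_j - G_i(y)_j| < 2\gamma \text{ for all } |j| \leq m
\quad \Longrightarrow \quad d\big((p,y),F(y,i/N)\big) < \theta.
\end{equation}
For $0 \leq i < N$, put $\phi_i(p,y):= (p',y)$, where
$$
p'_n:= p_n + \max\Big\{0,\,1 - \frac{1}{\gamma}
  \max_{|j-n| \leq 2m}|p_j - G_i(y)_j|\Big\}\,
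  \big(G_{i+1}(y)_n - G_i(y)_n\big).
$$
For fixed $y$, the map $p \mapsto p' - p$ is $\frac12$-Lipschitz on
$\ell^\infty(\Z,\R^m)$, so $p \mapsto p'$ is a bijection of this Banach space.
If $p'_n \neq p_n$, then both vectors are within $2\gamma$ of $G_i(y)_n$, and
so both belong to $I^m$. Hence $p \in P$ if and only if $p' \in P$. Since
$\phi_i$ is equivariant and continuous in the product topology, it is an
automorphism of $\bQ$. It sends $(G_i(y),y)$ to $(G_{i+1}(y),y)$.

Let $\phi:= \phi_{N-1} \cdots \phi_0 U$. For $z \in Z^\Z$ we have
$U(z) = (G_0(z),z)$ and $\phi(z) = (G_N(z),z)$. Thus
$d(\phi(z),g(z)) < \theta$ by (\ref{near}).

Finally, let $x \in \bQ$, and write $U(x) = (p,y)$ and $\phi(x) = (p^*,y)$.
If none of the $N$ steps changes a letter $p_n$ with $|n| \leq m$, then
$d((p,y),(p^*,y)) < \theta$. Otherwise, consider the first and the last step
that change such a letter. Just before and just after such a step $\phi_i$,
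all letters with index $|j| \leq m$ are within $2\gamma$ of those of $G_i(y)$.
By (\ref{near}), both $(p,y)$ and $(p^*,y)$ are then within $\theta$ of
$F(\{y\} \times I)$. In either case
$d(f\phi(x),f(x)) < 2\eps' + 3\rho < 2\eps$.
\end{proof}

For $j \in \N$, let $\bZ_j$ (resp.\ $\bZ'_j$) be the set of all $x \in \bQ$
such that $x_{n,k} = 0$ (resp.\ $x_{n,k} = 1$) for all $n \in \Z$ and $k > j$.
Let $\pr_j : \bQ \to \bZ_j$ be the natural projection.

\begin{lemma}\label{Squeeze}
Let $l < j$ be positive integers and let $\delta > 2^{-j}$.
\begin{description}
\item {\rm (a)} If $C \subset \bQ$ is closed and disjoint from $\bZ'_j$, then
there is an automorphism $\kappa$ of $\bQ$ with $\pr_l\kappa = \pr_l$ such that
$d(\kappa(x),\pr_l(x)) < \delta$ for all $x \in C$.
\item {\rm (b)} If $f : \bQ \to X$ is a morphism with $f^{-1}(f(z)) = \{z\}$
for all $z \in \bZ_j$, then there is an automorphism $\kappa$ of $\bQ$ with
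$\pr_l\kappa = \pr_l$ such that, for each fiber $D$ of $f$, either
$\diam\kappa(D) < \delta$ or $d(\kappa(x),\pr_l(x)) < \delta$ for all
$x \in D$.
\end{description}
\end{lemma}

\begin{proof}
Write the points of $\bQ$ as
$x = (p,v,y) \in (I^l)^\Z \times (I^{j-l})^\Z \times \bQ$, and put
$\|y\|:= \max_{i,k} 2^{-|i|-k}y_{i,k}$. Let $0 < a < 1$ and let
$\psi : I \to (0,1]$ be continuous, equal to $1$ on $[0,a]$ and strictly
decreasing on $[a,1]$. The function
$\psi^*(r):= \max\{s \in I : \psi(s) \geq r\}$ is continuous from $I$ to
$[a,1]$. The map
$$
(p,v,y) \mapsto (p,w,y), \qquad w_n:= \psi(\|T^ny\|)\,v_n,
$$
is injective. Its image is described by the inequalities
$\|T^ny\| \leq \psi^*(|w_n|)$ $(n \in \Z)$, that is, by
$$
y_{i,k} \leq b_{i,k}(w):=
  \min\Big\{1,\ \min_{n \in \Z} 2^{|i-n|+k}\psi^*(|w_n|)\Big\}
  \qquad (i \in \Z,\ k \in \N).
$$
Since $\psi^* \geq a$, each $b_{i,k}$ is positive and involves only finitely
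many $n$, so it is continuous. Therefore
$$
\kappa(p,v,y):= \big(p,\ w,\ (y_{i,k}/b_{i,k}(w))_{i,k}\big)
$$
is an automorphism of $\bQ$ with $\pr_l\kappa = \pr_l$. The coordinates
$x_{n,k}$ with $|n| > j$ or $k > j$ have weight less than $\delta$ in the
metric, and $\|T^ny\| \geq 2^{-|n|}\|y\|$. Hence, for $0 < c \leq 1$,
\begin{equation}\label{far}
\psi(2^{-j}c) < \delta \ \text{ and } \ \|y\| \geq c
\quad \Longrightarrow \quad d(\kappa(x),\pr_l(x)) < \delta.
\end{equation}

(a) After applying the automorphism $y_{i,k} \mapsto 1 - y_{i,k}$, we may
assume that $C$ misses $\bZ_j$ instead of $\bZ'_j$. Then $\|y\| \geq c > 0$ on
$C$, and we choose $\psi$ with $\psi(2^{-j}c) < \delta$.

(b) By compactness, the diameter of the fiber through $(p,v,y)$ tends to $0$
uniformly as $\|y\| \to 0$. Choose $0 < c < 1$ so that this diameter is less
than $\delta/2$ when $\|y\| \leq c$. Fix an integer $N > 4/\delta$, and choose
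successively
$$
2^{-j}c = s_1 > s_2 > \cdots > s_N > 0
$$
so that a fiber that meets $\{\|y\| \leq s_{i+1}\}$ is contained in
$\{\|y\| < s_i\}$. Take $\psi$ with $a = s_N$ and $\psi(s_i) = i/N$. Then
$\psi(\|y\|)$ oscillates by at most $2/N < \delta/2$ on each fiber. So does
$\psi(\|T^ny\|)$, because $T$ permutes the fibers. If a fiber $D$ meets
$\{\|y\| \leq c\}$, then $\diam D < \delta/2$, and the formula for $w_n$ gives
$\diam\kappa(D) < \delta$. To every other fiber, (\ref{far}) applies.
\end{proof}

\begin{theorem}\label{Recognition}
Let $X$ be a strongly universal system. Every morphism $\bQ \to X$ with the
lifting property is a uniform limit of conjugacies.
\end{theorem}

\begin{proof}
Let $\cF$ be the set of morphisms $\bQ \to X$ with the lifting property. Since
the inequalities in the definition are strict, $\cF$ is closed under uniform
limits, and so it is a complete metric space. It is stable under composition
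with automorphisms of $\bQ$. Taking $B = X$ and $A = \emptyset$, we see that
each $f \in \cF$ has dense image, and hence is surjective. It is thus enough to
show that the generic $f \in \cF$ is injective. Note that, for a compact set
$R \subset \bQ \times \bQ$, the condition that $f(x) \neq f(x')$ for all
$(x,x') \in R$ is open. So only density has to be checked in the Baire
arguments below. There are four steps.

\medskip
\noindent {\bf Step 1.} The generic $f \in \cF$ is injective on
$\bZ_j \cup \bZ'_j$ for every $j$.

\medskip
The set $Z:= I^j \times \{(0,0,\ldots),(1,1,\ldots)\}$ is a Z-set and
$Z^\Z \supset \bZ_j \cup \bZ'_j$. Let $f \in \cF$ and $\eps,\eta > 0$. There is
an injective morphism $e : Z^\Z \to X$ with $\td(e,f|_{Z^\Z}) < \eps$. The
lifting property gives $g : Z^\Z \to \bQ$ with $fg$ as close to $e$ as we wish.
By Lemma~\ref{Push}, there is an automorphism $\phi$ with
$\td(f\phi,f) < 2\eps$ and with $f\phi|_{Z^\Z}$ so close to $e$ that it
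separates any two points at distance at least $\eta$.

\medskip
\noindent {\bf Step 2.} Let $f \in \cF$, let $\eps,\eta > 0$, and let
$s : X \to \bQ$ be a morphism with $\td(fs,\id) < \eps$. There are $l \in \N$,
$\delta > 0$ and an automorphism $\phi$ such that every automorphism $\kappa$
with $\pr_l\kappa = \pr_l$ satisfies
\begin{gather}
\td(f(\phi\kappa)^{-1},f) < 3\eps, \label{c1}\\
d(\kappa(x),\kappa(x')) < \delta \ \Longrightarrow \
  d(\phi\kappa(x),\phi\kappa(x')) < \eta, \label{c2}\\
d(\kappa(x),\pr_l(x)) < \delta \ \Longrightarrow \
  d(\phi\kappa(x),sf(x)) < 3\eta. \label{c3}
\end{gather}

Choose $l$ so that $\pr_l(x) = \pr_l(x')$ implies $d(f(x),f(x')) < \eps$ and
$d(sf(x),sf(x')) < \eta$. Lemma~\ref{Push} gives $\phi$ with
$\td(f\phi,f) < 2\eps$ which is within $\eta$ of $sf$ on $\bZ_l$. Choose
$\delta$ so that $d(x,x') < \delta$ implies $d(\phi(x),\phi(x')) < \eta$. Then
(\ref{c2}) is clear, and $\td(f\phi\kappa,f) < 3\eps$, which is (\ref{c1}).
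For (\ref{c3}), compare successively $\phi\kappa(x)$, $\phi\pr_l(x)$,
$sf\pr_l(x)$ and $sf(x)$.

\medskip
\noindent {\bf Step 3.} The generic $f \in \cF$ satisfies
$f^{-1}(f(z)) = \{z\}$ for all $m$ and all $z \in \bZ_m$.

\medskip
Fix $m$, a map $f$ as in Step~1, and $\eps > 0$. Let $\eta > 0$ be so small
that $d(x,x') < 6\eta$ implies $d(f(x),f(x')) < \eps$. It suffices to find an
element of $\cF$ within $4\eps$ of $f$ whose fibers through $\bZ_m$ have
diameter at most $18\eta$.

By the lifting property with $B = X$ and $A = f(\bZ_m)$, there is a morphism
$s : X \to \bQ$ with $\td(fs,\id) < \eps$ and $sf = \id$ on $\bZ_m$. Take
$l,\delta,\phi$ from Step~2, and $j > \max\{l,m\}$ with $2^{-j} < \delta$.
Since $\bZ_m \subset \bZ_j$, the set $f(\bZ_m)$ has an open neighborhood $V$
whose closure misses $f(\bZ'_j)$. Let $\kappa$ be given by
Lemma~\ref{Squeeze}(a) for $C = f^{-1}(\overline{V})$, and put
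$f_1:= f(\phi\kappa)^{-1}$. By (\ref{c3}), the fibers of $f_1$ over $V$ have
diameter at most $6\eta$, and
$$
d(\phi\kappa(z),z) < 3\eta, \qquad f_1(\phi\kappa(z)) \in V
  \qquad (z \in \bZ_m).
$$
Apply Lemma~\ref{Push} to the identity of $\bQ$ and to
$g = \phi\kappa|_{\bZ_m}$. We obtain an automorphism $\phi'$ with
$\td(\phi',\id) < 6\eta$ and $f_1\phi'(\bZ_m) \subset V$. The fibers of
$f_1\phi'$ through $\bZ_m$ have diameter at most $18\eta$, and
$$
\td(f_1\phi',f) \leq \td(f_1,f) + \td(f\phi',f) < 4\eps.
$$

\noindent {\bf Step 4.} The generic $f \in \cF$ is injective.

\medskip
Let $f$ be as in Step~3 and let $\eps,\eta > 0$. Choose a morphism
$s : X \to \bQ$ with $\td(fs,\id) < \eps$, take $l,\delta,\phi$ from Step~2,
and take $j > l$ with $2^{-j} < \delta$. Let $\kappa$ be given by
Lemma~\ref{Squeeze}(b). By (\ref{c1})--(\ref{c3}), the map
$f(\phi\kappa)^{-1} \in \cF$ is within $3\eps$ of $f$, and all its fibers have
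diameter at most $6\eta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Shadowing and convexity}

In a convex system with shadowing, a pseudotrajectory can be improved by
tracing each long window separately and averaging the results. The choices for
different windows are independent of one another. For this reason, the set of
all ways of repeating the procedure indefinitely is a full shift.

\begin{theorem}\label{Resolution}
Let $K$ be a convex system with the shadowing property. There are a convex
system $L$ conjugate to $\bQ$, an affine morphism $\Pi : L \to K$ and a
morphism $s : K \to L$ such that $\Pi s = \id$.
\end{theorem}

\begin{proof}
For each $k \in \N$, choose $N_k \geq k$ such that every
$(1/N_k)$-pseudotrajectory is $2^{-k}$-shadowed. Let
$\Delta_k \subset \R^{m_k}$, $\alpha_k$ and $\beta_k$ be given by (K) for $N_k$
and $2^{-k}$. Define an affine morphism $A_k : \Delta_k^\Z \to K^\Z$ by
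$$
(A_ky)_n:= \frac{1}{N_k}\sum_{j=0}^{N_k-1} T^j\alpha_k(y_{n-j}).
$$
The averages $T(A_ky)_n$ and $(A_ky)_{n+1}$ share all terms but one, so $A_ky$
is a $(1/N_k)$-pseudotrajectory. For $y \in \Delta_k^\Z$ and
$v \in \Delta_{k+1}$, put
$$
e_k(y,v):= \max_{0 \leq j < N_{k+1}} d\big(T^j\alpha_{k+1}(v),(A_ky)_j\big),
\qquad
C_k(y):= \{v : e_k(y,v) \leq 2^{1-k}\}.
$$
The function $e_k$ is continuous and convex. Hence
$$
L:= \Big\{(y^k)_{k \in \N} \in \prod_{k} \Delta_k^\Z \ : \
  y^{k+1}_n \in C_k(T^ny^k) \text{ for all } k \in \N,\ n \in \Z\Big\}
$$
is compact, convex and shift-invariant.

If $x$ is a point that $2^{-k}$-shadows $A_ky$, then
$e_k(y,\beta_{k+1}(x)) < 2^{-k-1} + 2^{-k} < 2^{1-k}$. By convexity, $C_k(y)$
is therefore the closure of the relatively open set
$\{v : e_k(y,v) < 2^{1-k}\}$. It follows that $C_k(y)$ is a compact convex set
with nonempty interior in $\R^{m_{k+1}}$, and that it depends continuously on
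$y$ in the Hausdorff metric. Radial rescaling from the centroid gives
homeomorphisms $\theta_{k,y} : C_k(y) \to [-1,1]^{m_{k+1}}$ such that
$\theta_{k,y}(v)$ is jointly continuous in $(y,v)$. Now keep $y^1$ and replace
each $y^{k+1}_n$ by $\theta_{k,T^ny^k}(y^{k+1}_n)$. This defines a morphism
$$
L \to \Big(\Delta_1 \times \prod_{k \geq 2} [-1,1]^{m_k}\Big)^\Z,
$$
which is bijective because one can solve uniquely for $y^1,y^2,\ldots$ in turn.
The alphabet is homeomorphic to $Q$, so $L$ is conjugate to $\bQ$.

Let $(y^k) \in L$. Each term of the average $(A_{k+1}y^{k+1})_n$ is within
$2^{1-k}$ of $(A_ky^k)_n$, and hence so is the average. Thus
$$
\Pi((y^k)_k):= \lim_{k \to \infty} (A_ky^k)_0
$$
exists uniformly. The map $\Pi$ is continuous and affine, and it is equivariant
because $N_k \to \infty$. Finally, for $x \in K$, put $s(x):= (y^k)_k$, where
$y^k_n:= \beta_k(T^nx)$. Then $A_ky^k$ is $2^{-k}$-shadowed by $x$. The
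estimate for $e_k$ above, applied to each $T^nx$, shows that $s(x) \in L$.
Clearly $s$ is a morphism and $\Pi s(x) = x$.
\end{proof}

Here is the announced version of Keller's theorem.

\begin{theorem}\label{Keller}
A convex system is conjugate to $\bQ$ if and only if it has the shadowing
property and is strongly universal.
\end{theorem}

\begin{proof}
The conditions are necessary by (Q2) and (Q3). They are sufficient by
Theorem~\ref{Resolution}, Lemma~\ref{Affine} and Theorem~\ref{Recognition}.
\end{proof}

Shadowing alone is not enough: the convex system $I^\Z$ has shadowing, but its
fixed points form an interval, while those of $\bQ$ form a Hilbert cube.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Strong universality}

We now show that, for induced maps, the second condition in
Theorem~\ref{Keller} follows from the first. In this section $M$ has at least
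two points, $h \in \cH(M)$, and $\wt{h}$ has the shadowing property. We write
$K:= \cM(M)$ and $T:= \wt{h}$.

The trajectories $(T^n\mu)_{n \in \Z}$ form a copy of $K$ inside $K^\Z$. Extend
the map $s$ of Theorem~\ref{Resolution} from this copy to $K^\Z$ by (Q1), and
compose with $\Pi$. We obtain a morphism
$$
\Phi : K^\Z \to K \qquad \text{with} \qquad \Phi((T^n\mu)_{n \in \Z}) = \mu
  \quad (\mu \in K).
$$
(Maps of this kind are studied in \cite{Art} as shift-invariant shadowing
maps.) By uniform continuity, for each $r > 0$ there is $W(r) \in \N$ such that
\begin{equation}\label{local}
\xi_n = \xi'_n \text{ for all } |n| \leq W(r)
\quad \Longrightarrow \quad d_W(\Phi(\xi),\Phi(\xi')) < r.
\end{equation}
Our first lemma removes long-range correlations by a small perturbation.

\begin{lemma}\label{Decorrelation}
For every $\eta > 0$ there are $\ell \in \N$ and a morphism $D : K \to K$ with
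the following property. For each $\mu \in K$ there are random points $z$ and
$x_n$ $(n \in \Z)$ of $M$ such that:
\begin{description}
\item {\rm (a)} $z$ has law $D(\mu)$ and $x_n$ has law $T^n\mu$;
\item {\rm (b)} $\E\,d(h^n(z),x_n) < \eta$ for all $n$;
\item {\rm (c)} $x_{n_1},\ldots,x_{n_m}$ are independent whenever
      $n_{i+1} - n_i \geq \ell$ for all $i$.
\end{description}
In particular, $\td(D,\id) < \eta$.
\end{lemma}

\begin{proof}
Let $W:= W(\eta/2)$ and $\ell > 4W/\eta$. Choose uniformly at random one of the
$\ell$ partitions of $\Z$ into intervals of length $\ell$. For each interval
$J$ of the partition choose independently a point $u_J$ with law $\mu$, and put
$x_n:= h^n(u_J)$ for $n \in J$. Given the partition, the points in (c) have
joint law $\bigotimes_i T^{n_i}\mu$. This law does not depend on the
partition, which proves (c).

Put $\xi:= (\pi_{x_n})_{n \in \Z}$. Given $\xi$, let $z$ have law $\Phi(\xi)$,
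and define $D(\mu):= \E\,\Phi(\xi)$. The law of $\xi$ depends continuously on
$\mu$, and replacing $\mu$ by $T\mu$ shifts this law. So $D$ is a morphism and
(a) holds. With probability at least $1 - 2W/\ell$, the window $[n-W,n+W]$ lies
in one interval of the partition, and then
$d_W(T^n\Phi(\xi),\pi_{x_n}) < \eta/2$ by (\ref{local}). This gives (b).
\end{proof}

Once long-range correlations have been removed, we can use them to record an
arbitrary sequence of bits.

\begin{lemma}\label{Coding}
For every $0 < \eps < 1$ there is a morphism $\Gamma : K \times I^\Z \to K$
such that $d_W(\Gamma(\mu,t),\mu) < 3\eps$ for all $(\mu,t)$, and
$$
\Gamma(\mu,t) \neq \Gamma(\mu',t') \quad \text{whenever } t_0 = 0
  \text{ and } t'_0 = 1.
$$
\end{lemma}

\begin{proof}
We proceed in four steps.

\medskip
\noindent {\bf Step 1.} A homoclinic measure.

\medskip
Fix an $h$-invariant measure $\nu$. The set $K_\eps:= (1-\eps)K + \eps\nu$ is
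compact, convex and invariant, and it contains $\nu$. Choose $x \in M$ with
$\pi_x \neq \nu$. Since $\pi_x$ is an extreme point, $\pi_x \notin K_\eps$.
Let $\xi^*_n:= T^n\pi_x$ for $|n| \leq W_0$ and $\xi^*_n:= \nu$ otherwise,
where $W_0$ is so large that $\mu^*:= \Phi(\xi^*) \notin K_\eps$. By
(\ref{local}), $T^n\mu^* \to \nu$ as $|n| \to \infty$. In particular $\mu^*$ is
not periodic, and
$$
E:= K_\eps \cup \{T^n\mu^* : n \neq 0\}
$$
is a compact set that does not contain $\mu^*$. Define $r > 0$ by
$d_W(\mu^*,E) = 7r$, and put $W:= \max\{W_0,W(r)\}$.

Let $S \subset \Z$ have all its gaps at least $5W$. Put
$\xi^S_n:= \xi^*_{n-s}$ if $s \in S$ and $|n-s| \leq W_0$, put $\xi^S_n:= \nu$
for all other $n$, and let $\mu_S:= \Phi(\xi^S)$. By (\ref{local}),
\begin{equation}\label{bumps}
\begin{aligned}
d_W(T^n\mu_S,T^{n-s}\mu^*) &< r && \text{if } s \in S \text{ and }
  |n-s| \leq 2W,\\
d_W(T^n\mu_S,\nu) &< r && \text{if there is no such } s.
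\end{aligned}
\end{equation}

\noindent {\bf Step 2.} A test function.

\medskip
Apply Theorem~B, with $t = r/2$, to a finite $(r/4)$-dense set of $1$-Lipschitz
functions $M \to I$. We get a constant $C$, depending only on $M$ and $r$, with
this property: if $y_1,\ldots,y_m$ are independent random points with laws
$\lambda_1,\ldots,\lambda_m$, then
\begin{equation}\label{hoeffding}
\mathbb{P}\Big( d_W\Big(\frac1m\sum_i \pi_{y_i},\frac1m\sum_i \lambda_i\Big)
  > r \Big) \leq Ce^{-mr^2/2}.
\end{equation}
Choose an integer $m \geq 1/r$ so large that, with $N:= 30Wm^3$, we have
$Ce^{-mr^2/2} < \eps/(4N)$. Put $\theta:= \eps/(2N)$, and let $\ell$ and $D$ be
given by Lemma~\ref{Decorrelation} for $\eta:= r\theta/2$. Define
$$
b_i:= i + 2mi^2, \qquad R_i:= 5Wb_i + i\ell N \qquad (1 \leq i \leq m).
$$
For $i \neq i'$, the number $b_i - b_{i'} = (i-i')(1 + 2m(i+i'))$ determines
$i-i'$ by reduction modulo $2m$, and then it determines $i+i'$. Its absolute
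value is less than $3m^3$. Hence the differences $R_i - R_{i'}$ $(i \neq i')$
are nonzero and pairwise distinct modulo $N$. Moreover, $N$ and all the $R_i$
are multiples of $5W$, and $R_{i+1} - R_i \geq \ell$.

Let $v : K \to I$ be $(1/r)$-Lipschitz, equal to $1$ at distance at most $3r$
from $\mu^*$ and to $0$ at distance at least $4r$ from $\mu^*$. Put
$$
\Lambda(\mu):= \frac1m\sum_{i=1}^m T^{R_i}\mu, \qquad
w(z):= v\Big(\frac1m\sum_{i=1}^m \pi_{h^{R_i}(z)}\Big)
  \qquad (\mu \in K,\ z \in M).
$$
By Lemma~\ref{Decorrelation}, $\int w\,dD(\mu)$ differs by less than
$\eta/r = \theta/2$ from $\E\,v(\frac1m\sum_i \pi_{x_{R_i}})$, where the
$x_{R_i}$ are independent with laws $T^{R_i}\mu$. So (\ref{hoeffding}) gives
\begin{equation}\label{test}
\begin{aligned}
d_W(\Lambda(\mu),\mu^*) \leq 2r \quad &\Longrightarrow \quad
  \textstyle\int w\,dD(\mu) \geq 1 - \theta,\\
d_W(\Lambda(\mu),E) \leq 2r \quad &\Longrightarrow \quad
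  \textstyle\int w\,dD(\mu) \leq \theta.
\end{aligned}
\end{equation}

\noindent {\bf Step 3.} For $p \in \Z/N\Z$ and $\omega \in \{0,1\}^\Z$, let
$$
S = S(p,\omega):= \{n + R_i : n \equiv p \ (\mathrm{mod}\ N),\ \omega_n = 1,\
  1 \leq i \leq m\}.
$$
If $p = 0$ and $\omega_0 = 1$, then $d_W(\Lambda(\mu_S),\mu^*) \leq 2r$.
In all other cases, $d_W(\Lambda(\mu_S),E) \leq 2r$.

\medskip
The elements of $S$ are congruent modulo $5W$, so $\mu_S$ is defined. In view
of (\ref{bumps}), we have to examine the solutions of
\begin{equation}\label{hit}
|n + R_{i'} - R_i| \leq 2W, \qquad n \equiv p \pmod{N}.
\end{equation}
The number $n + R_{i'} - R_i$ is congruent to $p$ modulo $5W$, so it has the
same value for all solutions $(n,i,i')$. Hence the class of $R_{i'} - R_i$
modulo $N$ is also the same for all solutions.

Suppose that some $n_0 \equiv p \pmod N$ has $|n_0| \leq 2W$. Then the
solutions of (\ref{hit}) are exactly the triples $(n_0,i,i)$. If
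$\omega_{n_0} = 1$, every $T^{R_i}\mu_S$ is within $r$ of $T^{-n_0}\mu^*$, and
if $\omega_{n_0} = 0$, every $T^{R_i}\mu_S$ is within $r$ of $\nu$. The same is
then true of their average $\Lambda(\mu_S)$. If there is no such $n_0$, then a
solution has $i \neq i'$, and so there is at most one solution. All but at most
one of the $T^{R_i}\mu_S$ are then within $r$ of $\nu$, whence
$d_W(\Lambda(\mu_S),\nu) \leq r + 1/m \leq 2r$. This proves the claim.

\medskip
\noindent {\bf Step 4.} Definition of $\Gamma$.

\medskip
Given $t \in I^\Z$, choose $p$ uniformly in $\Z/N\Z$ and let $\omega_n = 1$ with
probability $t_n$, all choices being independent. Define
$$
\Gamma(\mu,t):= (1-\eps)\,D\big((1-\eps)\mu + \eps\nu\big)
  + \eps\,\E\,D(\mu_{S(p,\omega)}).
$$
This map is continuous. Shifting $t$ replaces the law of $S$ by that of $S-1$,
and $\mu_{S-1} = T\mu_S$, so $\Gamma$ is a morphism. Also,
$d_W(\Gamma(\mu,t),\mu) \leq 2\eps + \eta < 3\eps$. Since
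$\Lambda(K_\eps) \subset K_\eps \subset E$, Step~3 and (\ref{test}) yield
$$
\int w\,d\Gamma(\mu,t) \leq \theta \ \text{ if } t_0 = 0, \qquad
\int w\,d\Gamma(\mu,t) \geq \frac{\eps(1-\theta)}{N} > \theta
  \ \text{ if } t_0 = 1.
$$
The lemma follows.
\end{proof}

\begin{theorem}\label{Universal}
If $M$ has at least two points, $h \in \cH(M)$ and $\wt{h}$ has the shadowing
property, then $(\cM(M),\wt{h})$ is strongly universal.
\end{theorem}

\begin{proof}
Let $Y$ be a system and let $Y_0,Y_1 \subset Y$ be disjoint closed sets. In the
complete space of morphisms $g : Y \to K$, the condition
$g(Y_0) \cap g(Y_1) = \emptyset$ is open. It is also dense: if $\tau : Y \to I$
is continuous and equals $i$ on $Y_i$, then the morphism
$$
y \mapsto \Gamma\big(g(y),(\tau(T^ny))_{n \in \Z}\big)
$$
satisfies it and is within $3\eps$ of $g$. Countably many pairs $(Y_0,Y_1)$
separate the points of $Y$. Hence the generic morphism is injective.
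\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Shadowing and specification}

Recall that $h \in \cH(M)$ has the {\em specification property} if for every
$\eps > 0$ there is $g \in \N$ such that, for any finite intervals
$J_1,\ldots,J_k \subset \Z$ at mutual distance at least $g$ and any
$x_1,\ldots,x_k \in M$, some $z \in M$ satisfies $d(h^n(z),h^n(x_i)) < \eps$
for all $i$ and all $n \in J_i$. We do not require $z$ to be periodic. The
survey \cite{KLO} discusses this notion and its variants.

\smallskip
We say that $h$ has {\em specification in probability} if for every
$0 < \eps < 1$ there is $N \in \N$ such that, for every sequence
$(x_i)_{i \in \Z}$ in $M$, some $\mu \in \cM(M)$ satisfies
\begin{equation}\label{SP}
\int d\big(h^{iN+j}(z),h^j(x_i)\big)\,d\mu(z) \leq \eps
\qquad (i \in \Z,\ 0 \leq j < (1-\eps)N).
\end{equation}
By compactness, it is enough to achieve this for finitely many $i$ at a time.
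Specification implies (\ref{SP}), with $\mu$ a unit mass. So does {\em weak
specification}, in which the gap $g$ may grow sublinearly with the length of
the intervals.

\begin{lemma}\label{Average}
Let $h$ have specification in probability, and let $\eps$ and $N$ be as in
{\rm (\ref{SP})}. For every sequence $(\nu_n)_{n \in \Z}$ in $\cM(M)$ there is
$\mu \in \cM(M)$ such that
$$
d_W\Big(\wt{h}^{\,n}(\mu),\frac1N\sum_{j=0}^{N-1}\wt{h}^{\,j}(\nu_{n-j})\Big)
  \leq 2\eps \quad \text{for all } n \in \Z.
$$
\end{lemma}

\begin{proof}
Write $T:= \wt{h}$. Consider the sequences $(\lambda_i) \in \cM(M)^\Z$ for
which some $\mu$ satisfies $d_W(T^{iN+j}\mu,T^j\lambda_i) \leq \eps$ for all
$i \in \Z$ and $0 \leq j < (1-\eps)N$. They form a closed convex set, which
contains all sequences of unit masses by (\ref{SP}). By the Krein--Milman
theorem, this set is $\cM(M)^\Z$. So for each $p \in \Z/N\Z$ there is $\mu_p$
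such that
$$
d_W(T^n\mu_p,T^j\nu_{n-j}) \leq \eps \quad \text{whenever }
n - j \equiv p \ (\mathrm{mod}\ N) \text{ and } 0 \leq j < (1-\eps)N.
$$
At most $\eps N$ values of $j \in \{0,\ldots,N-1\}$ are left out. Hence
$\mu:= \frac1N\sum_p \mu_p$ has the required property.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{Main}
Let $M$ have at least two points and let $h \in \cH(M)$. The following
conditions are equivalent:
\begin{description}
\item {\rm (i)} $\wt{h}$ has the shadowing property;
\item {\rm (ii)} $\wt{h}$ is topologically conjugate to the shift $\sigma$
      on $Q^\Z$;
\item {\rm (iii)} $\wt{h}$ has the specification property;
\item {\rm (iv)} $h$ has specification in probability.
\end{description}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Combine Theorems~\ref{Keller} and~\ref{Universal}.

\smallskip
\noindent (ii) $\Rightarrow$ (iii): A full shift has specification, since
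blocks can be concatenated.

\smallskip
\noindent (iii) $\Rightarrow$ (iv): The integral in (\ref{SP}) equals
$d_W(\wt{h}^{\,iN+j}(\mu),\wt{h}^{\,j}(\pi_{x_i}))$. So it suffices to take
$N \geq g/\eps$, where $g$ is the gap that specification of $\wt{h}$ provides
for $\eps$.

\smallskip
\noindent (iv) $\Rightarrow$ (i): Let $\eps$ and $N$ be as in (\ref{SP}). If
$\delta$ is small enough, then every $\delta$-pseudotrajectory $(\nu_n)$
satisfies $d_W(\wt{h}^{\,j}(\nu_{n-j}),\nu_n) < \eps$ for all $n \in \Z$ and
$0 \leq j < N$. By Lemma~\ref{Average}, it is $3\eps$-shadowed.
\end{proof}

\begin{corollary}\label{Examples}
The map $\wt{h}$ is conjugate to $\sigma$ in each of the following cases:
\begin{description}
\item {\rm (a)} $h$ is an infinite mixing sofic shift (for instance, of finite
      type) or a mixing Anosov diffeomorphism;
\item {\rm (b)} $h$ is an ergodic automorphism of a torus;
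\item {\rm (c)} $h$ is the generic volume-preserving homeomorphism of a closed
      connected Riemannian manifold of dimension at least two.
\end{description}
\end{corollary}

\begin{proof}
Specification is classical in case (a); see \cite{KLO}. Weak specification was
proved by Marcus \cite{Mar} in case (b), and specification by Guih\'eneuf and
Lefeuvre \cite{GL} in case (c).
\end{proof}

A subshift has shadowing only if it is of finite type \cite{Wal}. Thus (a)
shows that $\wt{h}$ may have shadowing although $h$ does not.

\begin{corollary}
Let $h$ satisfy the conditions of Theorem~\ref{Main}.
\begin{description}
\item {\rm (a)} $\wt{h}$ is conjugate to each of its nonzero powers, has roots
      of all orders, has dense periodic points, and contains a copy of every
      system.
\item {\rm (b)} If $\varphi$ is a factor map from $(M,h)$ onto a system
      $(M',h')$ with at least two points, then the push-forward
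      $\cM(M) \to \cM(M')$ by $\varphi$ is a uniform limit of conjugacies.
\end{description}
\end{corollary}

\begin{proof}
The properties in (a) hold for $\sigma$; note that $\sigma^n$ is conjugate to
the shift with alphabet $Q^{|n|}$, which is homeomorphic to $Q$. In (b), the
push-forward is a surjective affine morphism. Specification passes to factors,
so $\wt{h'}$ is conjugate to $\sigma$ as well. Now apply Lemma~\ref{Affine} and
Theorem~\ref{Recognition}.
\end{proof}

Specification in probability is compatible with minimality. The construction
below is in the spirit of the minimal $\bar{d}$-approachable shifts of
\cite{CKKK}.

\begin{theorem}
There is a minimal subshift of $\{0,1\}^\Z$ whose induced map is conjugate
to $\sigma$.
\end{theorem}

\begin{proof}
We construct mixing shifts of finite type
$\{0,1\}^\Z = X_1 \supset X_2 \supset \cdots$. Suppose that $X_k$ is defined by
forbidden words of length at most $r$, and that any two of its words can be
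joined by a word of any prescribed length at least $g$. Choose a word $w$ of
$X_k$, of length $|w| \geq r$, that contains all words of $X_k$ of length $k$.
Put $p:= 2^k(|w| + 2g + r)$. Let $X_{k+1}$ consist of the points of $X_k$ in
which an occurrence of $w$ starts in every interval of length $p$.

This is a shift of finite type. A left half of one of its points that ends in
$w$ can be joined to a right half of another one that begins with $w$ by a word
$c_1wc_2w \cdots c_q$ with $|c_i| \in \{g,g+1\}$. Such words have all
sufficiently large lengths, so $X_{k+1}$ is mixing. The subshift
$X:= \bigcap_k X_k$ is minimal, since each of its words occurs in each of its
points. Both symbols occur, so $X$ has at least two points.

Given $x \in X_k$, choose $a \in \{0,\ldots,p-1\}$ uniformly. On each interval
$a + ip + [0,|w|+2g)$, overwrite $x$ by a word $cwc'$ with $|c| = |c'| = g$,
chosen by a fixed rule so that the result remains in $X_k$. We obtain a random
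point of $X_{k+1}$, and each coordinate is changed with probability at most
$2^{-k}$. Repeat this at the levels $k+1,k+2,\ldots$. By the Borel--Cantelli
lemma, the process converges to a random point $z \in X$ with
$\mathbb{P}(z_n \neq x_n) \leq 2^{1-k}$ for all $n$. For the metric
$\frac13\sum_n 2^{-|n|}|x_n - y_n|$, this gives
$\E\,d(T^nz,T^nx) \leq 2^{1-k}$ for all $n$. Since each $X_k$ has specification
and contains $X$, it follows that $X$ has specification in probability.
\end{proof}

Finally, let us consider continuous maps. For a surjective $f \in \cC(M)$, the
{\em natural extension} $\wh{f}$ is the shift on
$\wh{M}:= \{x \in M^\Z : f(x_n) = x_{n+1} \text{ for all } n\}$, and shadowing
refers to pseudotrajectories indexed by $n \geq 0$.

\begin{theorem}
Let $M$ have at least two points and let $f \in \cC(M)$ be surjective. Then
$\wt{f}$ has the shadowing property if and only if its natural extension is
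conjugate to $\sigma$, and this happens if and only if $\wh{f}$ has
specification in probability.
\end{theorem}

\begin{proof}
By Kolmogorov's extension theorem, the natural extension of $\wt{f}$ is the map
induced by $\wh{f}$ on $\cM(\wh{M})$. So the last two conditions are equivalent
by Theorem~\ref{Main}. They follow from the first, because shadowing passes
from a continuous surjection to its natural extension \cite{CL}.

Conversely, suppose that $\wh{f}$ has specification in probability. Give
$\wh{M}$ the metric $\max_n 2^{-|n|}d(x_n,y_n)$, so that the projection
$x \mapsto x_0$ is $1$-Lipschitz. Let $\eps$ and $N$ be as in (\ref{SP}) for
$\wh{f}$. As $\wt{f}$ is surjective, a $\delta$-pseudotrajectory $(\nu_n)$ of
$\wt{f}$ can be extended to all $n \in \Z$. Lift each $\nu_n$ to $\wh{M}$,
apply Lemma~\ref{Average} and project to $M$. We get $\mu \in \cM(M)$ such that
$\wt{f}^{\,n}(\mu)$ is within $2\eps$ of
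$\frac1N\sum_{j<N}\wt{f}^{\,j}(\nu_{n-j})$ for all $n \geq 0$. If $\delta$ is
small enough, this average is within $\eps$ of $\nu_n$.
\end{proof}

\begin{remark}
The passage to natural extensions cannot be avoided. For the circle map
$f_k(x):= kx \bmod 1$ $(k \geq 2)$, the smallest dimension of a fiber of
$\wt{f_k}$ is $k-1$. So the maps $\wt{f_k}$ are pairwise nonconjugate, although
all their natural extensions are conjugate to $\sigma$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{Art} A. Artigue, {\it Shadowing maps}, arXiv:2504.00171.

\bibitem{BS} W. Bauer and K. Sigmund, {\it Topological dynamics of
transformations induced on the space of probability measures},
Monatsh. Math. {\bf 79} (1975), 81--92.

\bibitem{BDV} N. C. Bernardes Jr., U. B. Darji and R. M. Vermersch,
{\it Uniformly positive entropy of induced transformations},
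Ergodic Theory Dynam. Systems {\bf 42} (2022), 9--18.

\bibitem{BV} N. C. Bernardes Jr. and R. M. Vermersch, {\it On the dynamics of
induced maps on the space of probability measures}, arXiv:1409.1478.

\bibitem{BuSh} D. Burguet and R. Shi, {\it Topological mean dimension of
induced systems}, arXiv:2206.10508.

\bibitem{CKKK} M. E. Can, J. Konieczny, M. Kupsa and D. Kwietniak,
{\it Minimal and proximal examples of $\bar{d}$-stable and
$\bar{d}$-approachable shift spaces}, arXiv:2308.13967.

\bibitem{Cha} T. A. Chapman, {\it Lectures on Hilbert Cube Manifolds},
CBMS Regional Conference Series in Mathematics 28, Amer. Math. Soc., 1976.

\bibitem{CL} L. Chen and S. H. Li, {\it Shadowing property for inverse limit
spaces}, Proc. Amer. Math. Soc. {\bf 115} (1992), 573--580.

\bibitem{DKPS} K. Deka, D. Kwietniak, B. Peng and M. Sabok, {\it Bowen's
Problem 32 and the conjugacy problem for systems with specification},
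arXiv:2501.02723.

\bibitem{DLM} J. J. Dijkstra, M. Levin and J. van Mill, {\it A short proof of
Toru\'nczyk's characterization theorems}, arXiv:1309.7491.

\bibitem{Edw} R. D. Edwards, {\it Characterizing infinite dimensional manifolds
topologically (after Henryk Toru\'nczyk)}, S\'eminaire Bourbaki 1978/79,
Exp. 540.

\bibitem{GW} E. Glasner and B. Weiss, {\it Quasi-factors of zero-entropy
systems}, J. Amer. Math. Soc. {\bf 8} (1995), 665--686.

\bibitem{GL} P.-A. Guih\'eneuf and T. Lefeuvre, {\it On the genericity of the
shadowing property for conservative homeomorphisms}, arXiv:1606.02924.

\bibitem{Hoe} W. Hoeffding, {\it Probability inequalities for sums of bounded
random variables}, J. Amer. Statist. Assoc. {\bf 58} (1963), 13--30.

\bibitem{Kel} O. H. Keller, {\it Die Homoiomorphie der kompakten konvexen
Mengen im Hilbertschen Raum}, Math. Ann. {\bf 105} (1931), 748--758.

\bibitem{Kle} V. L. Klee, {\it Some topological properties of convex sets},
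Trans. Amer. Math. Soc. {\bf 78} (1955), 30--45.

\bibitem{KLO} D. Kwietniak, M. {\L}\k{a}cka and P. Oprocha, {\it A panorama of
specification-like properties and their consequences}, arXiv:1503.07355.

\bibitem{Mar} B. Marcus, {\it A note on periodic points for ergodic toral
automorphisms}, Monatsh. Math. {\bf 89} (1980), 121--129.

\bibitem{vM} J. van Mill, {\it Infinite-Dimensional Topology: Prerequisites and
Introduction}, North-Holland, 1989.

\bibitem{SZC} H. Shao, H. Zhu and G. Chen, {\it Dynamics of continuous maps
induced on the space of probability measures}, arXiv:1908.07676.

\bibitem{Sig} K. Sigmund, {\it Affine transformations on the space of
probability measures}, Ast\'erisque {\bf 51} (1978), 415--427.

\bibitem{Tor} H. Toru\'nczyk, {\it On CE-images of the Hilbert cube and
characterization of $Q$-manifolds}, Fund. Math. {\bf 106} (1980), 31--40.

\bibitem{Wal} P. Walters, {\it On the pseudo orbit tracing property and its
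relationship to stability}, Lecture Notes in Math. 668, Springer, 1978,
231--244.

\end{thebibliography}

\end{document}
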